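\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\rg}{\mathring\gamma}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}

\title{The Weyl Problem in a Convex Null Cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We first show that an oriented isometric embedding of a 2-sphere in any convex Null Cone is determined by the generators through three of its points, and depends smoothly on the metric. We then solve the Weyl problem in convex Null Cones that run from a vertex to infinity, assuming uniform bounds and a Dini condition on the rescaled leaves. Every H\"older continuous metric embeds, with no scaling factor, and its oriented embeddings form a copy of the M\"obius group. This contains, under weaker hypotheses, Roesch's theorem on embeddings at large scale and the associated foliation. Finally, we show that the Dini condition is sharp. For every other modulus of continuity there is a smooth convex light cone in which all large multiples of any given metric fail to embed.
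\end{abstract}

\tableofcontents

\section{Introduction}
The problem of Weyl \cite{We} asks for an isometric embedding of a positively curved 2-sphere in Euclidean space. It has a complete answer. The embedding exists, by work of Nirenberg \cite{Ni} and of Alexandrov and Pogorelov, and it is unique up to rigid motions, by a theorem of Cohn-Vossen; see \cite{Po}. For general Riemannian targets, Li-Wang \cite{LW} showed that the linearized problem at a strictly convex sphere is always solvable and has a six dimensional kernel.

These results enter general relativity through the quasi-local masses of Brown-York \cite{BY} and Wang-Yau \cite{WY}. Null hypersurfaces are another natural target, since the total energy of a Null Cone is measured along cross-sections that become round at infinity. In the Minkowski light cone, isometric embeddings correspond to conformal maps onto the round sphere (see Liu-Yu \cite{LY}). By uniformization, every metric then embeds, uniquely up to the M\"obius group. Once the cone has shear, the conformal class of a cross-section depends on its position and this argument is lost.

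The problem with shear was taken up by Roesch \cite{Ro}, whose paper is the closest to ours and, to our knowledge, contains the best earlier results. In a convex Null Cone he proved that a path of metrics starting at an embedded one can be embedded for a short time. Under four decay assumptions, (A1)--(A4), he then proved for each $C^{3,\beta}$ metric $\gamma$ that $\lambda^2\gamma$ embeds when $\lambda$ is large, and that the resulting surfaces foliate a neighborhood of infinity \cite[Theorems 1.2, 1.3]{Ro}. The large factor places the surface where the shear is negligible.

In this paper we remove the factor and classify the embeddings, with no smallness assumption on the shear. We also find the exact modulus of continuity that must be required of the cone at infinity. The starting point is that convexity turns the embedding equation into a nonlinear Beltrami equation. In Sections 2 and 3 we use this to prove rigidity, regularity and openness. Section 4 contains the a priori estimate, the existence theorem and the foliation. Section 5 contains the counterexample.

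Several ideas are borrowed. Proving rigidity by counting zeros of positive index goes back to Cohn-Vossen and Vekua \cite{Ve}. Its nonlinear form is Gromov's positivity of intersections \cite{Gr}, and pseudoholomorphic curves were applied to the Riemannian Weyl problem by Labourie \cite{La}. Weak solutions of nonlinear Beltrami equations exist in great generality \cite[Theorem 8.2.1]{AIM}, but an embedding requires a solution whose Jacobian is finite and nonzero. For H\"older coefficients such bounds are due to Astala, Clop, Faraco, J\"a\"askel\"ainen and Koski \cite{ACFJK}, and we adapt their freezing argument to Dini coefficients.

\subsection{Initial Setup and Main Results}
Only the intrinsic geometry of the null hypersurface matters. We therefore take
$$\Omega=(S_-,S_+)\times\Sp,\qquad 0\le S_-<S_+\le\infty,$$
with a degenerate metric $\sigma$ that annihilates $\partial_s$ and restricts to a smooth family of Riemannian metrics $g_s$ on the leaves $\{s\}\times\Sp$. As in \cite{Ro}, $\Omega$ is a \emph{convex Null Cone} if the second fundamental form $\chi_s=\frac12\partial_sg_s$ is positive definite. We write $0<\kappa_1\le\kappa_2$ for its eigenvalues relative to $g_s$. We also write $\bar g_s=s^{-2}g_s$, and $\rg$ for the unit round metric.

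A map $r=(\varphi,\Psi):\Sp\to\Omega$ induces the metric $r^\star\sigma=\gamma$ when, in local coordinates,
\begin{equation}\label{iso}
D\Psi^T\,g_\varphi(\Psi)\,D\Psi=\gamma .
\end{equation}
No derivative of $\varphi$ occurs here, and the equation forces $\Psi$ to be a diffeomorphism. By an \emph{isometric embedding} we mean a solution with $\varphi$ continuous and $\Psi$ an orientation preserving $C^1$ diffeomorphism. The other orientation is obtained by precomposing with a reflection. The image of $r$ is the graph of the \emph{height} $\omega=\varphi\circ\Psi^{-1}$.

We fix distinct points $p_1,p_2,p_3\in\Sp$ and call $(\Psi(p_1),\Psi(p_2),\Psi(p_3))$ the \emph{marking} of $r$. For an integer $n\ge0$ and $0<\beta<1$ we use the following spaces:
\begin{itemize}
\item $\cM^{n,\beta}$: the Riemannian metrics on $\Sp$ of class $C^{n,\beta}$,
\item $\cE^{n,\beta}$: the Banach manifold of pairs $(\varphi,\Psi)$ with $\varphi\in C^{n,\beta}(\Sp,(S_-,S_+))$ and $\Psi$ an orientation preserving $C^{n+1,\beta}$ diffeomorphism,
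\item $\cT$: the connected manifold of triples of distinct points of $\Sp$, diffeomorphic to $PSL(2,\C)$.
\end{itemize}
That $\Psi$ is one derivative smoother than $\varphi$ was noticed in \cite[Section 3.2]{Ro}. Composition on the left with a smooth function is a smooth operation on H\"older spaces, so we have a smooth map
$$\cF:\cE^{n,\beta}\to\cM^{n,\beta}\times\cT,\qquad \cF(r)=(r^\star\sigma,\ \text{marking of }r).$$
Our first result, proved in Section 3, needs no asymptotic assumption.

\begin{theorem}\label{T1}
Let $\Omega$ be a convex Null Cone, $n\ge0$ and $0<\beta<1$.
\begin{enumerate}
\item If $(\varphi_1,\Psi_1)$ and $(\varphi_2,\Psi_2)$ are isometric embeddings of the same metric and $\Psi_1=\Psi_2$ at three distinct points, then the embeddings are equal.
\item Every isometric embedding of a metric in $\cM^{n,\beta}$ belongs to $\cE^{n,\beta}$.
\item $\cF$ is a smooth diffeomorphism onto an open subset of $\cM^{n,\beta}\times\cT$.
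\end{enumerate}
\end{theorem}

A \emph{modulus} is a continuous, concave, nondecreasing function $\varpi\not\equiv0$ on $[0,\infty)$ with $\varpi(0)=0$. It is \emph{Dini} if $\int_0^1\varpi(t)\,dt/t<\infty$. Regarding a tensor $q$ on $\Sp\subset\mathbb{R}^3$ as a matrix valued function, we put $[q]_\varpi=\sup_{x\ne y}|q(x)-q(y)|/\varpi(|x-y|)$.

\begin{definition}
A convex Null Cone with $S_+=\infty$ is \emph{tame} if there are a constant $\Lambda\ge1$ and a Dini modulus $\varpi$ such that, for all $s$,
\begin{gather}
\Lambda^{-1}\rg\le\bar g_s\le\Lambda\rg,\qquad \kappa_2\le\Lambda\kappa_1,\tag{H1}\label{H1}\\
[\bar g_s]_\varpi\le\Lambda.\tag{H2}\label{H2}
\end{gather}
A convex Null Cone is \emph{entire} if $(S_-,S_+)=(0,\infty)$.
\end{definition}

Tameness involves no curvature bound, no decay of the shear, and no convergence of $\bar g_s$. Our main result is proved in Section 4.2.

\begin{theorem}\label{T2}
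Let $\Omega$ be entire and tame. Then $\cF:\cE^{n,\beta}\to\cM^{n,\beta}\times\cT$ is a diffeomorphism for all $n\ge0$ and $0<\beta<1$. In particular, every H\"older continuous metric on $\Sp$ has exactly one isometric embedding in $\Omega$ with each marking, and this embedding is smooth if the metric is.
\end{theorem}

The theorem applies to every convex light cone of a point in a smooth spacetime that satisfies (A1)--(A4) at infinity; see Remark \ref{compare}. If a neighborhood of the vertex is cut off, then the areas of cross-sections are bounded below and a scaling factor cannot be avoided. This is the setting of \cite{Ro}, and we treat it in Section 4.3. We write $u=\log s$ and $Z_u=[u,u+1]\times\Sp$, and regard $\bar g$ as a function of $(u,y)$.

\begin{theorem}\label{T3}
Let $\Omega$ be tame, and fix a H\"older continuous metric $\gamma$ and a marking. For all large $\lambda$ the metric $\lambda^2\gamma$ has exactly one isometric embedding with this marking. Its height satisfies $C^{-1}\lambda\le\omega_\lambda\le C\lambda$, with $C$ independent of $\lambda$. Moreover:
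\begin{enumerate}
\item Suppose $\gamma\in\cM^{1,\beta}$, the metrics $\bar g_s$ are bounded in $C^{0,\beta}$, and $\|\partial_u\bar g\|_{C^{0,\beta}(Z_u)}\to0$ as $u\to\infty$. Then $\lambda\partial_\lambda\log\omega_\lambda\to1$ uniformly, and the embeddings foliate a neighborhood of infinity.
\item Suppose also that $\gamma\in\cM^{2,\beta}$ and $\|\bar g-g_\infty\|_{C^{1,\beta}(Z_u)}=O(e^{-u})$ for some $g_\infty\in\cM^{1,\beta}$. Then $\omega_\lambda-\lambda\omega_\infty$ is bounded in $C^{1,\beta}$ for a positive function $\omega_\infty\in C^{1,\beta}$. That is, the foliation is asymptotically $C^{1,\beta}$ geodesic.
\end{enumerate}
\end{theorem}

One might hope that every metric embeds in every entire convex Null Cone whose leaves grow like $s^2\rg$. In Section 5 we show that this is false even up to scale, and that the threshold is exactly the Dini condition.

\begin{theorem}\label{T4}
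Let $\varpi$ be any modulus that is not Dini. There is an entire convex Null Cone satisfying \eqref{H1}, and \eqref{H2} with this modulus, such that:
\begin{enumerate}
\item $g_s=s^2\rg$ for $s\le1$, and $\sup_{\Sp}|\partial_s^l\bar g_s|=O(e^{-s})$ for every $l\ge1$,
\item for every H\"older continuous metric $\gamma$ there is $\lambda_0$ such that $\lambda^2\gamma$ has no isometric embedding for any $\lambda\ge\lambda_0$.
\end{enumerate}
\end{theorem}

This example is the light cone $\{t=s\}$ of a point in the smooth spacetime $-dt^2+ds^2+g_s$. In particular, its round cross-sections have bounded area. We do not treat nonconvex cones, where \eqref{iso} ceases to be elliptic, and we make no claim that \eqref{H1} is optimal.

\section{The Linearized Isometric Embedding Problem}
We write a real linear map of $\C$ as $B\zeta=B^+\zeta+B^-\bar\zeta$, so that $(Df)^+=f_w$ and $(Df)^-=f_{\bar w}$. We say that $B$ has \emph{distortion at most $K$} if $|B^-|\le\frac{K-1}{K+1}|B^+|$. For $B\ne0$ this means that $\det B>0$ and the ratio of the singular values is at most $K$. Distortion is therefore submultiplicative. All coordinates below are positively oriented.

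\subsection{A Beltrami equation}
We say that an entire cone is \emph{conical} at $0$, or at $\infty$, if $\bar g_s$ is independent of $s$ near that end. An entire convex Null Cone that is conical at both ends is tame.

\begin{lemma}\label{extend}
Let $\Omega$ be a convex Null Cone and $S_-<s_1<s_2<S_+$. Then $\Omega\cap\{s_1\le s\le s_2\}$ is part of an entire convex Null Cone that is conical at both ends. If $\Omega$ is tame, then $\Omega\cap\{s\ge s_1\}$ is part of an entire tame cone that is conical at $0$.
\end{lemma}
\begin{proof}
Use the metrics $\zeta(s)^2g_{\nu(s)}$, where $\nu:(0,\infty)\to(S_-,S_+)$ and $\zeta>0$ are smooth and nondecreasing, with $\nu'+\zeta'>0$. Choose $(\nu,\zeta)=(s,1)$ on the range to be kept. Near each new end, choose $\nu$ constant and $\zeta$ proportional to $s$. The second fundamental form $\zeta\zeta'g_\nu+\zeta^2\nu'\chi_\nu$ is positive definite.
\end{proof}

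In a stereographic coordinate $z$ on the space of generators, we set
$$\mathcal{K}_z=\{B:\ \det B>0,\ B^Tg_s(z)B=I\ \text{for some }s\},\qquad \mathfrak a(s,z)=\tfrac12\tr g_s(z)^{-1/2}.$$

\begin{lemma}\label{graph}
Let $\Omega$ be an entire convex Null Cone satisfying \eqref{H1}, and let $k=\frac{\Lambda^2-1}{\Lambda^2+1}$. Then $\mathfrak a(\cdot,z)$ is a diffeomorphism of $(0,\infty)$, and
$$\mathcal{K}_z\cup\{0\}=\{B:\ B^-=G(z,B^+)\},$$
where $G(z,\xi)$ is smooth for $\xi\ne0$, is $k$-Lipschitz in $\xi$, and vanishes at $\xi=0$. If $\Omega$ is conical at both ends, then $G$ is smooth everywhere and is real linear in $\xi$ for small and for large $|\xi|$, locally uniformly in $z$.
\end{lemma}
\begin{proof}
The elements of $\mathcal K_z$ are $B=g_s^{-1/2}R_\theta$ with $R_\theta$ a rotation, and $B^+=\mathfrak ae^{i\theta}$. Let $\dot B$ be the derivative in a direction $(\dot s,\dot\theta)\neq0$, and put $Q=B^{-1}\dot B$. Differentiating $B^Tg_sB=I$ gives
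$$Q+Q^T=-2\dot s\,B^T\chi_sB,$$
and $B^T\chi_sB$ has eigenvalues $\kappa_1,\kappa_2$. Hence
$$|Q^-|=\tfrac12|\dot s|(\kappa_2-\kappa_1),\qquad |Q^+|\ge\tfrac12|\dot s|(\kappa_2+\kappa_1),$$
and $Q^+=i\dot\theta$ if $\dot s=0$. Thus $Q\neq0$ has distortion at most $\Lambda$. By \eqref{H1}, so does $B$. It follows that $\dot B=BQ$ satisfies
$$\dot B^+\ne0,\qquad|\dot B^-|\le k|\dot B^+|.$$
Taking $\dot\theta=0$ gives $\partial_s\mathfrak a\ne0$. Since $\mathfrak a$ is comparable to $1/s$, it is a diffeomorphism of $(0,\infty)$. So $\mathcal K_z$ is a smooth graph over $\C\setminus\{0\}$, with $|D_\xi G|\le k$ and $|G|\le k|\xi|$. This gives the Lipschitz bound on $\C$. Finally, where $g_s=s^2g$ the set $\mathcal K_z$ lies in the real plane $\{g^{-1/2}A:A^-=0\}$, which gives the last statement.
\end{proof}

Equation \eqref{iso} says that $D\Psi\,\gamma^{-1/2}\in\mathcal K_\Psi$, with $\varphi$ the corresponding value of $s$. It is therefore equivalent to
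\begin{equation}\label{belt}
B^-=G(\Psi,B^+),\qquad \mathfrak a(\varphi,\Psi)=|B^+|>0,\qquad\text{where } B=D\Psi\,\gamma^{-1/2}.
\end{equation}
The first equation involves only $\Psi$. The second gives $\varphi$ as a smooth function of $(\Psi,D\Psi,\gamma)$.

\subsection{Counting zeros}
We use the representation theorem of Bers-Nirenberg \cite{BN}. If a $C^1$ function $W$ satisfies $|W_{\bar w}|\le k'|W_w|+C|W|$ with $k'<1$, then locally $W=e^{\vartheta}\cdot(P\circ f)$. Here $\vartheta$ is continuous, $P$ is holomorphic, and $f$ is an orientation preserving homeomorphism.

\begin{lemma}\label{zeros}
Let $\gamma$ be a continuous metric and $W$ a complex valued $C^1$ function near $w_0$, with $W(w_0)=0$. Suppose $A=DW\gamma^{-1/2}$ satisfies $|A^-|\le k|A^+|+C|W|$ with $k<1$. Then either $W$ vanishes near $w_0$, or $w_0$ is an isolated zero of positive index.
\end{lemma}
\begin{proof}
By shortening $A^-$ we can write $A=Q+O(|W|)$ with $|Q^-|\le k|Q^+|$. Then $DW=Q\gamma^{1/2}+O(|W|)$, and $Q\gamma^{1/2}$ has bounded distortion near $w_0$. So the representation theorem applies, and the claim follows from the same claim for $P$.
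\end{proof}

The next proposition is a marked version, at low regularity, of the linear theorem of Li-Wang \cite{LW}; see also \cite[Section 2.2]{Ro}.

\begin{proposition}\label{linear}
In a convex Null Cone, $D\cF$ is an isomorphism at every point of $\cE^{n,\beta}$.
\end{proposition}
\begin{proof}
By Lemma \ref{extend} we may take $\Omega$ entire and conical at both ends. A tangent vector at $r=(\varphi,\Psi)$ consists of a function $\phi\in C^{n,\beta}$ and a $C^{n+1,\beta}$ section $X$ of $\Psi^\star T\Sp$. Its image under $D\cF$ consists of the values $X(p_i)$ and the tensor
$$\mathcal L(\phi,X)=2\Sym(M\mathring\nabla X)+\phi h+NX.$$
Here $\mathring\nabla$ is the pulled back round connection, $MX=g_\varphi(X,d\Psi\,\cdot)$ defines an isomorphism $\Psi^\star T\Sp\to T^\star\Sp$, the tensor $h=2\chi_\varphi(d\Psi,d\Psi)$ is positive definite, and $N$ is a bundle map. All coefficients are of class $C^{n,\beta}$.

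We first compute the index. Projecting along $h$ onto the $\rg$-traceless tensors removes $\phi$ and leaves two first order equations for $X$. They are elliptic, because a symmetrized product of two covectors is never definite. The Schauder estimate \cite{DN}, followed by taking a trace to recover $\phi$, gives
$$\|\phi\|_{n,\beta}+\|X\|_{n+1,\beta}\le C\big(\|\mathcal L(\phi,X)\|_{n,\beta}+\|X\|_0\big).$$
Thus every operator of this form, with $M$ invertible and $h$ positive definite, is semi-Fredholm. The index is constant along continuous paths of such operators. Deform $h$ linearly to $\rg$, and $M$ linearly to a uniformly close isomorphism $M_0$ of class $C^{n+1,\beta}$. In terms of $\tau=M_0X$ we arrive at a compact perturbation of
$$(\phi,\tau)\mapsto2\Sym(\mathring\nabla\tau)+\phi\rg.$$
This operator is onto, since $\Sp$ carries no nonzero holomorphic quadratic differential. Its kernel corresponds to the six dimensional space of conformal Killing fields. So $\mathcal L$ has index $6$, and $D\cF$ has index $0$.

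Now let $D\cF(\phi,X)=0$, and write $\gamma=r^\star\sigma$. Differentiate the first equation of \eqref{belt} along a curve with velocity $(\phi,X)$. The induced metric is stationary, so in coordinates $A=DX\gamma^{-1/2}$ satisfies $|A^-|\le k|A^+|+C|X|$. By Lemma \ref{zeros}, the non-isolated zeros of $X$ form an open and closed set. If $X\not\equiv0$, all zeros are therefore isolated and of positive index. There are at least three, while $\Psi^\star T\Sp$ has Euler number $2$. Hence $X=0$, and then $\phi h=0$ gives $\phi=0$.
\end{proof}

\section{Null Cone: Openness}
An embedding has compact image. So by Lemma \ref{extend} we may assume, in the next two proofs, that $\Omega$ is entire and conical at both ends.

\subsection{Regularity}
We need the following result \cite[Theorem 1.3]{ACFJK}. Suppose $H(w,\xi)$ is $C^1$ and $k$-Lipschitz in $\xi$ with $k<1$, vanishes at $\xi=0$, and satisfies $|H(w,\xi)-H(w',\xi)|\le C|w-w'|^\beta|\xi|$. Then $W^{1,2}_{loc}$ solutions of $f_{\bar w}=H(w,f_w)$ belong to $C^{1,\beta}_{loc}$.

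\begin{proposition}\label{regular}
Every isometric embedding of $\gamma\in\cM^{n,\beta}$ in a convex Null Cone lies in $\cE^{n,\beta}$.
\end{proposition}
\begin{proof}
Take an isothermal coordinate $w$ of class $C^{n+1,\beta}$, so that $\gamma=p^2|dw|^2$ with $p\in C^{n,\beta}$. Then \eqref{belt} reads
\begin{equation}\label{isoth}
\Psi_{\bar w}=p\,G(\Psi,\Psi_w/p).
\end{equation}
By Lemma \ref{graph}, $|D_zG|\le C|\xi|$ locally in $z$. So $H(w,\xi)=p(w)G(\Psi(w),\xi/p(w))$ satisfies the hypotheses just quoted, and $\Psi\in C^{1,\beta}$.

Suppose $\Psi\in C^{m,\beta}$ with $1\le m\le n$. By \eqref{isoth}, a difference quotient $V$ of $\Psi$ solves $V_{\bar w}-A(w)V_w=b$. Here $A(w)$ is real linear of norm at most $k$, and $A,b$ are locally bounded in $C^{m-1,\beta}$ independently of the step. The linear Schauder estimate gives $\Psi\in C^{m+1,\beta}$. By induction $\Psi\in C^{n+1,\beta}$, and \eqref{belt} gives $\varphi\in C^{n,\beta}$.
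\end{proof}

\subsection{Uniqueness and Openness}
\begin{proposition}\label{unique}
Let $(\varphi_1,\Psi_1)\ne(\varphi_2,\Psi_2)$ be isometric embeddings of the same metric $\gamma$ in a convex Null Cone. Then $\Psi_1=\Psi_2$ at no more than two points.
\end{proposition}
\begin{proof}
Since $\Psi$ and $\gamma$ determine $\varphi$, we have $\Psi_1\ne\Psi_2$. Near a point where these maps agree, express both in the same coordinates and put $W=\Psi_1-\Psi_2$. Subtracting the two equations \eqref{belt} shows that $A=DW\gamma^{-1/2}$ satisfies $|A^-|\le k|A^+|+C|W|$. By Lemma \ref{zeros} and the connectedness of $\Sp$, all coincidences are isolated and have positive index. The sum of these indices is the Lefschetz number of the degree one map $\Psi_2^{-1}\circ\Psi_1$, which is $2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The first two statements are Propositions \ref{unique} and \ref{regular}. The first shows that $\cF$ is injective. By Proposition \ref{linear} and the inverse function theorem, $\cF$ is also a local diffeomorphism.
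\end{proof}

\section{Null Cone: Closedness}
Under \eqref{H1}, equation \eqref{iso} makes $\Psi$ quasiconformal and $\varphi$ comparable to $1/|d\Psi|$. To keep an embedding away from the vertex and from infinity, we must therefore bound $|d\Psi|$ from above and from below.

\subsection{Additional Setup}
A homeomorphism in $W^{1,2}_{loc}$ is \emph{$K$-quasiconformal} if its derivative has distortion at most $K$ almost everywhere. We write $\D_\rho=\{|w|<\rho\}$ and recall three classical facts \cite{AIM,LV}.
\begin{itemize}
\item[(Q1)] For a $K$-quasiconformal $f$, the integral $\int_{\D_\rho}|Df|^2$ is comparable to the area $|f(\D_\rho)|$, with constants depending on $K$.
\item[(Q2)] The $K$-quasiconformal homeomorphisms of $\Sp$ with markings in a compact subset of $\cT$ form a compact family. They and their inverses are uniformly H\"older continuous.
\item[(Q3)] If $R_i\to\infty$ and $f_i:\D_{R_i}\to\C$ are $K$-quasiconformal embeddings with $f_i(0)=0$ and $|f_i(1)|=1$, then a subsequence converges locally uniformly to a $K$-quasiconformal homeomorphism of $\C$.
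\end{itemize}
Let $\|\cdot\|_\rho$ denote the root mean square over $\D_\rho$, using the Hilbert-Schmidt norm on matrices. Let $(Df)_\rho$ be the mean of $Df$ over $\D_\rho$, and put $E_f(\rho)=\|Df-(Df)_\rho\|_\rho$. We also need two facts about the equation $F_{\bar w}=G(F_w)$, where $G:\C\to\C$ is $k$-Lipschitz, $k<1$ and $G(0)=0$.
\begin{itemize}
\item[(B1)] There are $C,\alpha>0$ depending on $k$ such that solutions $F\in W^{1,2}(\D_\rho)$ satisfy
$$|DF(w)-DF(w')|\le C\,(|w-w'|/\rho)^\alpha E_F(\rho)\quad\text{on }\D_{\rho/2}.$$
This is \cite[Corollary 2.3]{ACFJK} with Campanato's characterization of H\"older continuity.
\item[(B2)] Homeomorphic solutions in $W^{1,2}_{loc}(\C)$ are affine \cite[Theorem 1.4]{ACFJS}.
\end{itemize}

\begin{lemma}\label{dini}
Let $G$ be as above and let $\varpi$ be a Dini modulus. Let $f\in W^{1,2}(\D_1,\C)$ be a $K$-quasiconformal embedding with
$$|f_{\bar w}-G(f_w)|\le\varpi(|w|)\,|Df|\quad\text{almost everywhere}.$$
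Then there is a matrix $A$ such that
$$C^{-1}|f(\D_{\rho_0})|\le|A|^2\le C|f(\D_{\rho_0})|,\qquad \|Df-A\|_\rho\le\epsilon(\rho)|A|\quad\text{for }\rho\le\rho_0.$$
Here $C$, $\rho_0$ and the function $\epsilon$ depend only on $K,k,\varpi$, and $\epsilon(\rho)\to0$ as $\rho\to0$. If $\varpi$ is a H\"older modulus, then $\epsilon$ can be taken to be one too.
\end{lemma}
\begin{proof}
\textbf{Step 1: Comparison.} Let $\mathcal C$ and $\mathcal S$ be the Cauchy and Beurling transforms. Thus $(\mathcal C\psi)_{\bar w}=\psi$, $(\mathcal C\psi)_w=\mathcal S\psi$, and $\mathcal S$ is an isometry of $L^2(\C)$. The map
$$\psi\mapsto\mathbf 1_{\D_\rho}\big(G(f_w+\mathcal S\psi)-f_{\bar w}\big)$$
is a $k$-contraction of $L^2(\D_\rho)$. Its fixed point satisfies $\|\psi\|_\rho\le(1-k)^{-1}\varpi(\rho)\|Df\|_\rho$. Hence $F=f+\mathcal C\psi$ satisfies
\begin{equation}\label{comp}
F_{\bar w}=G(F_w)\ \text{ in }\D_\rho,\qquad\|DF-Df\|_\rho\le C\varpi(\rho)\|Df\|_\rho.
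\end{equation}
Applying (B1) to $F$, we obtain $C_0=C_0(k)$ such that, for $0<\theta\le\frac12$,
\begin{equation}\label{decay}
E_f(\theta\rho)\le C_0\theta^\alpha E_f(\rho)+C_0\theta^{-1}\varpi(\rho)\|Df\|_\rho.
\end{equation}

\textbf{Step 2: $E_f(\rho)/\|Df\|_\rho\to0$ as $\rho\to0$, uniformly in $f$ and $G$.} Suppose instead that the ratio is bounded below along a sequence $(f_i,G_i,\rho_i)$ with $\rho_i\to0$. Put $c_i=|f_i(\rho_i)-f_i(0)|$ and
$$\tilde f_i(w)=c_i^{-1}\big(f_i(\rho_iw)-f_i(0)\big),\qquad\tilde G_i(\xi)=\rho_ic_i^{-1}G_i(c_i\xi/\rho_i).$$
These satisfy the differential inequality with $\varpi(\rho_i|w|)$ in place of $\varpi(|w|)$. By (Q3) and Arzel\`a-Ascoli, along a subsequence $\tilde f_i\to\tilde f$ and $\tilde G_i\to\tilde G$ locally uniformly, with $\tilde f$ a homeomorphism of $\C$. By (Q1), $D\tilde f_i$ is bounded in $L^2_{loc}$.

Fix $R$. By \eqref{comp} on $\D_{2R}$ and (B1), $D\tilde f_i$ is within $o(1)$, in $L^2(\D_R)$, of a bounded sequence in $C^{0,\alpha}(\D_R)$. Thus $D\tilde f_i\to D\tilde f$ strongly in $L^2_{loc}$, and $\tilde f_{\bar w}=\tilde G(\tilde f_w)$. By (B2), $D\tilde f$ is a nonzero constant. Therefore $E_{\tilde f_i}(1)/\|D\tilde f_i\|_1\to0$, a contradiction.

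\textbf{Step 3: Iteration.} Fix $\theta\le\frac12$ with $C_0\theta^\alpha\le\frac14$. We have $\|Df\|_\rho^2=|(Df)_\rho|^2+E_f(\rho)^2$. So Step 2 provides $\rho_0$ such that $(Df)_\rho\neq0$ and $E_f(\rho)\le\frac\theta2|(Df)_\rho|$ for all $\rho\le\rho_0$. Put
$$\rho_j=\theta^j\rho_0,\qquad A_j=(Df)_{\rho_j},\qquad e_j=E_f(\rho_j)/|A_j|.$$
Then $\|Df\|_{\rho_j}\le2|A_j|$ and
\begin{equation}\label{step}
|A_{j+1}-A_j|\le\theta^{-1}e_j|A_j|\le\tfrac12|A_j|.
\end{equation}
Dividing \eqref{decay} by $|A_{j+1}|$ gives
$$e_{j+1}\le\tfrac12e_j+4C_0\theta^{-1}\varpi(\rho_j).$$
The Dini condition says that $\sum_j\varpi(\rho_j)<\infty$. So $e_j$ is dominated by a fixed summable sequence, which decays geometrically if $\varpi$ is H\"older. By \eqref{step} and the convergence of the products $\prod_j(1\pm\theta^{-1}e_j)$, we have $C^{-1}|A_0|\le|A_j|\le C|A_0|$. Also $A_j$ converges to a matrix $A$, with $|A-A_j|\le C|A|\sum_{i\ge j}e_i$. This proves the second estimate at the radii $\rho_j$, and so at all radii after a factor $\theta^{-1}$. The first follows from (Q1), since $|A|$ is comparable to $\|Df\|_{\rho_0}$.
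\end{proof}

\subsection{Closedness}
We call $(\varphi,\Psi)$ a \emph{weak embedding} of $\gamma$ if $\Psi$ is a quasiconformal homeomorphism of $\Sp$ and \eqref{iso} holds almost everywhere.

\begin{proposition}\label{estimate}
Let $\Omega$ be an entire convex Null Cone satisfying \eqref{H1}. Suppose \eqref{H2} holds over an open set $V\subset\Sp$ with a Dini modulus $\varpi$. Let $\Lambda^{-1}\rg\le\gamma\le\Lambda\rg$ and $[\gamma]_\varpi\le\Lambda$. Let $(\varphi,\Psi)$ be a weak embedding of $\gamma$ with marking in a compact set $\cT_0\subset\cT$, and let $V'\Subset V$ be open.

Then on $\Psi^{-1}(V')$ the map $\Psi$ is $C^1$, the function $\varphi$ has a continuous representative, and
$$C^{-1}\le|d\Psi|\le C,\qquad C^{-1}\le\varphi\le C.$$
The constant $C$ and a modulus of continuity for $d\Psi$ depend only on $\Lambda,\varpi,\cT_0,V,V'$. This modulus is H\"older if $\varpi$ is.
\end{proposition}
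\begin{proof}
By \eqref{iso}, $\Psi$ is $\Lambda^2$-quasiconformal for $\rg$, so (Q2) applies. Fix $x_0\in\Psi^{-1}(V')$. Take a stereographic coordinate $z$ centered at $\Psi(x_0)$. Take a linear change $w$ of a stereographic coordinate centered at $x_0$, such that $\gamma(0)=I$. There are uniform constants $c,\alpha_0\in(0,1)$ such that $\Psi(\D_c)\subset V\cap\{|z|<1\}$ and $|\Psi(w)|\le C|w|^{\alpha_0}$ on $\D_c$.

At almost every $w\in\D_c$ we have $D\Psi=g_\varphi(\Psi)^{-1/2}R\,\gamma^{1/2}$ for a rotation $R$. Compare this with $B=g_\varphi(0)^{-1/2}R\in\mathcal K_0$, formed with the same value of $\varphi$. Since $g_\varphi^{-1/2}=\varphi^{-1}\bar g_\varphi^{-1/2}$,
$$|D\Psi-B|\le C\varphi^{-1}\big(\varpi(|\Psi(w)|)+\varpi(|w|)\big)\le C\varpi(|w|^{\alpha_0})\,|D\Psi|.$$
By Lemma \ref{graph}, it follows that
$$|\Psi_{\bar w}-G(0,\Psi_w)|\le C\varpi(|w|^{\alpha_0})\,|D\Psi|.$$
The modulus $\varpi(t^{\alpha_0})$ is again Dini. So Lemma \ref{dini} applies to $f(w)=c^{-1}\Psi(cw)$, and $|f(\D_{\rho_0})|$ is bounded above and below by (Q2).

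We obtain a linear map $A(x_0)$ with $C^{-1}\le|A(x_0)|\le C$, from which $D\Psi$ differs by at most $C\epsilon(\rho)$ in root mean square on $\D_\rho$. Thus $A=d\Psi$ at Lebesgue points. For two points $x_0,x_1$ at a small distance $d$, we pass to common charts and average over a disc of radius comparable to $d$. This gives $|A(x_0)-A(x_1)|\le C(\epsilon(Cd)+d^{\alpha_0})$, the last term accounting for the change of charts. So $\Psi$ is $C^1$, with the stated bounds. The set $\{(z,B):B^-=G(z,B^+)\}$ is closed, so the first equation of \eqref{belt} holds at every point. The second then defines a continuous $\varphi$ comparable to $1/|d\Psi|$.
\end{proof}

For Theorem \ref{T2} we need only the case $\Omega_j=\Omega$, $Y=\emptyset$ of the next statement. The general case is used in Section 5.

\begin{proposition}\label{compact}
Let $\Omega$ be entire and tame, and let $Y\subset\Sp$ be finite. Let $\Omega_j$ be entire convex Null Cones satisfying \eqref{H1} with a fixed $\Lambda$. Suppose that over each compact subset of $\Sp\setminus Y$ they agree with $\Omega$ for large $j$. Let $\gamma_j$ be metrics, bounded in a H\"older norm, that converge uniformly to a metric $\gamma$. Let $r_j$ be isometric embeddings of $\gamma_j$ in $\Omega_j$, and suppose that either the markings stay in a compact subset of $\cT$, or the heights are uniformly bounded above.

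Then there is an isometric embedding $r$ of $\gamma$ in $\Omega$ such that, along a subsequence, $\Psi_j\to\Psi$ uniformly and $\omega_j\to\omega$ locally uniformly on $\Sp\setminus Y$.
\end{proposition}
\begin{proof}
If the heights are bounded above, then \eqref{iso} shows that the maps $\Psi_j^{-1}$ are uniformly Lipschitz. This keeps the points $\Psi_j(p_i)$ apart. So in both cases the markings stay in a compact set. By (Q2), along a subsequence $\Psi_j^{\pm1}\to\Psi^{\pm1}$ uniformly, with $\Psi$ quasiconformal.

Adding a H\"older modulus to $\varpi$ preserves the Dini condition, so Proposition \ref{estimate} applies away from $Y$. Hence $\Psi_j\to\Psi$ in $C^1_{loc}$ off the finite set $\Psi^{-1}(Y)$, and $d\Psi\ne0$ there. By \eqref{belt}, $\varphi_j$ converges locally uniformly there to a function $\varphi$, and \eqref{iso} holds in the limit. Thus $(\varphi,\Psi)$ is a weak embedding of $\gamma$ in $\Omega$. By Proposition \ref{estimate} with $V=V'=\Sp$, it is an isometric embedding.
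\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By Theorem \ref{T1}, $\cF$ is a diffeomorphism onto a nonempty open set. By Propositions \ref{compact} and \ref{regular}, this set is closed. Since $\cM^{n,\beta}\times\cT$ is connected, $\cF$ is onto.
\end{proof}

\subsection{The Foliation}
Fix $\gamma$ and a marking $(y_1,y_2,y_3)$. For a H\"older continuous metric $g$, let $f_g:(\Sp,g)\to(\Sp,\gamma)$ be the orientation preserving conformal diffeomorphism with $f_g(y_i)=p_i$. Define the function $U(g)$ by $f_g^\star\gamma=e^{2U(g)}g$.

\begin{lemma}\label{unif}
Let $m\ge0$, $0<\alpha<1$ and $\gamma\in\cM^{m+1,\alpha}$. Then $U:\cM^{m,\alpha}\to C^{m,\alpha}(\Sp)$ is locally Lipschitz.
\end{lemma}
\begin{proof}
We apply Theorem \ref{T2} twice to the Minkowski cone. First, $\gamma=\Phi^\star(e^{2v}\rg)$ with $v\in C^{m+1,\alpha}$ and $\Phi(p_i)=p_i$. Second, using the $y_i$ as base points, $g=\varphi_g^2\Psi_g^\star\rg$ with $\Psi_g(y_i)=p_i$, where $(\varphi_g,\Psi_g)\in\cE^{m,\alpha}$ depends smoothly on $g$. Then $f_g=\Phi^{-1}\circ\Psi_g$ and $U(g)=v\circ\Psi_g-\log\varphi_g$. Along a short segment of metrics, the derivative of $v\circ\Psi_g$ is $(dv\circ\Psi_g)(\dot\Psi_g)$. Since $dv\in C^{m,\alpha}$, its $C^{m,\alpha}$ norm is at most $C\|\dot g\|_{m,\alpha}$. Integrating along the segment proves the claim.
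\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
\textbf{Step 1: Existence.} Fix $s_1>S_-$. By Lemma \ref{extend}, extend $\Omega\cap\{s\ge s_1\}$ to an entire tame cone. By Theorem \ref{T2}, $\lambda^2\gamma$ has an embedding $(\varphi_\lambda,\Psi_\lambda)$ there with the given marking. The pair $(\varphi_\lambda/\lambda,\Psi_\lambda)$ embeds $\gamma$ in the cone with leaves $s^2\bar g_{\lambda s}$, which satisfies \eqref{H1} and \eqref{H2} with the same constants. Proposition \ref{estimate} gives $C^{-1}\lambda\le\varphi_\lambda\le C\lambda$. So the embedding lies in $\Omega$ once $\lambda\ge Cs_1$, and it is unique there by Theorem \ref{T1}.

Put $\lambda=e^t$ and $v_t=\log\omega_\lambda-t$. By \eqref{iso} and uniqueness, $v_t$ is the only H\"older continuous solution, in the extended cone, of
\begin{equation}\label{fixed}
v=U(\bar g[t+v]),\qquad\text{where }\ \bar g[t+v](y)=\bar g(t+v(y),y).
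\end{equation}

\textbf{Step 2: Monotonicity.} Assume the hypotheses of part 1. By Proposition \ref{estimate}, the maps $\Psi_\lambda$ are uniformly bi-Lipschitz and bounded in $C^{1,\alpha}$ for some $0<\alpha\le\beta$. Taking determinants in \eqref{iso}, the bounded function $V=v_t\circ\Psi_\lambda$ satisfies
$$V+\tfrac14\log\det\bar g(t+V,\Psi_\lambda)=\tfrac14\log\det\gamma-\tfrac12\log\det D\Psi_\lambda.$$
For large $t$ the derivative of the left side in $V$ is at least $\frac12$. Hence $v_t$ and $\bar g[t+v_t]$ are bounded in $C^{0,\alpha}$. The metrics $\bar g[t+v_t]$ therefore lie in a compact subset of $\cM^{0,\alpha\beta}$, on which $U$ is Lipschitz by Lemma \ref{unif}.

For $|t'-t|\le1$ put $\Delta=t'-t+v_{t'}-v_t$. Then
$$\bar g[t'+v_{t'}]-\bar g[t+v_t]=\Delta\int_0^1(\partial_u\bar g)[t+v_t+\tau\Delta]\,d\tau.$$
The integrand is the composition of a tensor that is small in $C^{0,\beta}$ with a map whose $C^{0,\alpha}$ seminorm is bounded. So the integral tends to zero in $C^{0,\alpha\beta}$ as $t\to\infty$. By \eqref{fixed},
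$$\|v_{t'}-v_t\|_{0,\alpha\beta}\le o(1)\big(|t'-t|+\|v_{t'}-v_t\|_{0,\alpha\beta}\big).$$
By Theorem \ref{T2} with $n=1$, the function $v_t(y)$ is $C^1$ in $(t,y)$. We conclude that $\partial_tv_t\to0$ uniformly. Thus for large $\lambda$ the heights have positive derivative in $\lambda$ and tend to infinity, so their graphs foliate a neighborhood of infinity.

\textbf{Step 3: Asymptotics.} Assume the hypotheses of part 2. Let $\mathcal B$ be the closed unit ball about $U(g_\infty)$ in $C^{1,\beta}$. For $v\in\mathcal B$ the chain rule gives $\|\bar g[t+v]-g_\infty\|_{1,\beta}\le Ce^{-t}$. So for large $t$, Lemma \ref{unif} gives
$$\|U(\bar g[t+v])-U(g_\infty)\|_{1,\beta}\le Ce^{-t}\le1.$$
The set $\mathcal B$ is convex and compact in $C^{0,\beta}$, and on $\mathcal B$ the $C^{0,\beta}$ and $C^1$ topologies agree. By Lemma \ref{unif} with $m=0$, the self-map $v\mapsto U(\bar g[t+v])$ of $\mathcal B$ is continuous in this topology. Schauder's theorem provides a fixed point, which must be $v_t$. Hence $\|v_t-U(g_\infty)\|_{1,\beta}\le C/\lambda$, and we take $\omega_\infty=e^{U(g_\infty)}$.
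\end{proof}

\begin{remark}\label{compare}
Theorem \ref{T3} contains \cite[Theorem 1.3]{Ro}. Indeed, under (A1)--(A4) it is shown in \cite[Section 4.1, in particular the proof of Lemma 4.1.3]{Ro} that $\bar g_s$ is uniformly positive. It is also shown there that $\bar g_s$, $a_s=s^2\tr\chi_s-2s$ and the traceless part $\hat\chi_s$ are bounded in $C^{1,\beta}$, with $s$-derivatives uniformly $O(s^{-1-\delta})$ for some $\delta>0$. Since
$$\partial_u\bar g=e^{-u}(a_s\bar g_s+2\hat\chi_s),$$
we get $\|\partial_u\bar g\|_{C^{1,\beta}(\Sp)}+\sup|\partial_u^2\bar g|=O(e^{-u})$ and $\kappa_2/\kappa_1\to1$. So the cone beyond any leaf is tame and satisfies the hypotheses of both parts.

For the light cone of a point in a smooth spacetime, with $s$ an affine parameter vanishing at the vertex, $\bar g_s$ extends smoothly to a metric at $s=0$. Thus \eqref{H1} and \eqref{H2} are automatic near the vertex. If such a cone is convex and satisfies (A1)--(A4), then Theorem \ref{T2} applies to it.
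\end{remark}

\section{Null Cone: Sharpness}
Radial stretchings are the classical examples of quasiconformal maps with continuous dilatation and unbounded derivative. We insert smooth truncations of them at higher and higher levels of the cone. Each insertion forces every embedding that reaches one level to pass the next.

\subsection{Raising the Height}
\begin{proposition}\label{raise}
Let $\varpi$ be a modulus that is not Dini, and let $0<a<b$. Let $\Omega$ be an entire convex Null Cone, conical at $0$, with $g_s=s^2g$ for $s\ge a$. Let $\cG$ be a set of metrics that is compact in $C^0$ and bounded in a H\"older norm. Suppose no member of $\cG$ embeds isometrically in $\Omega\cap\{s\le a\}$.

Then there are a smooth function $\zeta(s)\in[0,1]$, equal to $0$ for $s\le a$ and to $1$ for $s\ge b$, and smooth symmetric tensors $q_j$ with $\sup|q_j|+[q_j]_\varpi\to0$, with the following property. For large $j$ the metrics
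$$g^j_s=g_s+s^2\zeta(s)q_j$$
define a convex Null Cone $\Omega_j$, and no member of $\cG$ embeds isometrically in $\Omega_j\cap\{s\le b\}$.
\end{proposition}
\begin{proof}
\textbf{Step 1: Choosing the generators.} Consider the heights of all isometric embeddings of members of $\cG$ in $\Omega\cap\{s\le b\}$, with arbitrary markings. By Proposition \ref{compact} they form a compact, possibly empty, subset of $C^0(\Sp)$. Each of them exceeds $a$ somewhere. So there are a finite set $Y\subset\Sp$ and $a'\in(a,b)$ such that each of them exceeds $a'$ at some point of $Y$. We choose $\zeta$ with $\zeta=1$ for $s\ge a'$.

\textbf{Step 2: The perturbation.} Fix a smooth function $\psi\ge0$, not identically zero, with compact support in $(1,2)$. Since $\sum_l\varpi(2^{-l})=\infty$, we can choose integers $L_j$ so that
$$\delta_j(\rho)=\frac1j\sum_{l=j}^{L_j}\varpi(2^{-l})\,\psi(2^l\rho)\qquad\text{satisfies}\qquad\int_0^\infty\delta_j(\rho)\frac{d\rho}{\rho}\ge j.$$
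The function $\delta_j$ has compact support in $(0,2^{1-j})$, and $\delta_j+\rho|\delta_j'|\le C\varpi(\rho)/j$.

About each point of $Y$ take a centered conformal coordinate $z=\rho e^{i\theta}$, so that $g=m^2|dz|^2$. For large $j$, define $q_j$ on the discs $\{\rho<2^{1-j}\}$ by
$$g+q_j=m^2\big((1-\delta_j)^2d\rho^2+\rho^2d\theta^2\big),$$
and put $q_j=0$ elsewhere. Then $|q_j|+\rho|Dq_j|\le C\varpi(\rho)/j$. Consider two points at distance $d$. If both have $\rho\le2d$, we use the bound on $|q_j|$. Otherwise $\rho\ge d$ on the segment joining them, and we use the bound on $|Dq_j|$ and the fact that $\varpi(\rho)/\rho$ is nonincreasing. This gives $\sup|q_j|+[q_j]_\varpi\le C/j$. As $\zeta$ is fixed, for large $j$ the cones $\Omega_j$ are convex and satisfy \eqref{H1} with a uniform constant.

For a given $y\in Y$, define in its coordinate
$$\Phi_j(z)=P_j(|z|)\,z,\qquad P_j(\rho)=\exp\int_\rho^\infty\delta_j(t)\frac{dt}t,\qquad\ell_j=P_j\,\frac{m\circ\Phi_j}{m}.$$
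We have $(\rho P_j)'=(1-\delta_j)P_j>0$, and $P_j$ is constant near $0$. So $\Phi_j$ is a smooth diffeomorphism of $\{\rho<2^{1-j}\}$. We extend it by the identity to $\Sp$, and we extend $\ell_j$ by $1$. Then $\Phi_j\to\mathrm{id}$ uniformly, and
\begin{equation}\label{stretch}
\Phi_j^\star g=\ell_j^2(g+q_j)\ \text{ in the chart about }y,\qquad\inf\ell_j\ge1-o(1),\qquad\ell_j(y)\ge e^j.
\end{equation}

\textbf{Step 3: A comparison embedding.} Suppose that for infinitely many $j$ some $\gamma_j\in\cG$ has an isometric embedding $r_j=(\varphi_j,\Psi_j)$ in $\Omega_j$ with height $\omega_j\le b$. Along a subsequence $\gamma_j\to\gamma\in\cG$. By Proposition \ref{compact}, we may assume that $r_j$ converges, in the sense stated there, to an isometric embedding $r$ of $\gamma$ in $\Omega$ with height $\omega\le b$.

By Step 1 there is $y\in Y$ with $\omega(y)>a'$. Choose a closed coordinate disc $D$ about $y$, containing no other point of $Y$, on which $\omega>a'$. Choose a cutoff $0\le\eta\le1$, supported in the interior of $D$ and equal to $1$ near $y$. Let $\tilde\Omega$ and $\tilde\Omega_j$ be the cones with leaves
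$$\tilde g_s=\eta s^2g+(1-\eta)g_s,\qquad\tilde g^j_s=\eta s^2g+(1-\eta)g^j_s.$$
They are convex and conical at both ends, and they satisfy \eqref{H1} uniformly. For large $j$ we have $(1-\eta)q_j=0$ on $D$. So $\tilde\Omega_j$ eventually agrees with $\tilde\Omega$ over each compact set disjoint from $Y\setminus\{y\}$. Also $r$ is an isometric embedding in $\tilde\Omega$, since $\omega>a$ on $D$.

Let $\Phi_j,\ell_j$ be those associated with $y$. By Theorem \ref{T2}, $\gamma_j$ has an isometric embedding $(\tilde\varphi_j,\tilde\Psi_j)$ in $\tilde\Omega_j$ with $\tilde\Psi_j(p_i)=\Phi_j(\Psi_j(p_i))$. These markings converge to the marking of $r$. We apply Proposition \ref{compact} with exceptional set $Y\setminus\{y\}$, and identify the limit as $r$ by Proposition \ref{unique}. Along a subsequence, the heights therefore satisfy $\tilde\omega_j\to\omega$ uniformly on all of $D$.

\textbf{Step 4: The contradiction.} Put
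$$\hat\omega_j=\ell_j\cdot(\tilde\omega_j\circ\Phi_j),\qquad\hat\Psi_j=\Phi_j^{-1}\circ\tilde\Psi_j.$$
By Step 3 and \eqref{stretch}, both $\tilde\omega_j$ and $\hat\omega_j$ exceed $a'$ on $D$ for large $j$. So on $D$,
$$g^j_{\hat\omega_j}=\hat\omega_j^2(g+q_j)=\Phi_j^\star(\tilde\omega_j^2g)=\Phi_j^\star\big(\tilde g^j_{\tilde\omega_j}\big).$$
The first and last terms also agree outside $D$, where $\Phi_j=\mathrm{id}$, $\ell_j=1$ and $\eta=0$. Hence $(\hat\omega_j\circ\hat\Psi_j,\hat\Psi_j)$ is an isometric embedding of $\gamma_j$ in $\Omega_j$. It has the same marking as $r_j$, so it equals $r_j$ by Proposition \ref{unique}. But then $b\ge\omega_j(y)=\hat\omega_j(y)\ge e^ja'$, which is false for large $j$.
\end{proof}

\subsection{The Counterexample}
\begin{proof}[Proof of Theorem \ref{T4}]
For $m\ge1$, let $\cG_m$ be the set of metrics with $\gamma\ge m^{-1}\rg$ and $\|\gamma\|_{0,1/(m+1)}\le m$. Each $\cG_m$ is compact in $C^0$, and every H\"older continuous metric lies in one of them. We construct entire convex Null Cones $\Omega^N$, $N\ge1$, with $\frac12\rg\le\bar g_s\le2\rg$ and with $\bar g_s$ independent of $s$ for $s\ge N$, such that
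\begin{equation}\label{induct}
\lambda^2\gamma\text{ does not embed in }\Omega^N\cap\{s\le N\}\quad\text{if }m\le N,\ \gamma\in\cG_m,\ \lambda\ge2m^2.
\end{equation}
A cross-section in $\{s\le N\}$ of any such cone has area at most $8\pi N^2$, while $\lambda^2\gamma$ has area at least $4\pi\lambda^2/N$. So \eqref{induct} is automatic for $\lambda\ge2N^2$, and in particular for $m=N$. We can therefore take $\Omega^1$ to be the Minkowski cone.

Given $\Omega^N$, apply Proposition \ref{raise} with $a=N$, $b=N+1$ and
$$\cG=\{\lambda^2\gamma:\ m\le N,\ \gamma\in\cG_m,\ 2m^2\le\lambda\le2(N+1)^2\}.$$
Call the resulting cutoff $\zeta_N$. Take $\Omega^{N+1}=\Omega_j$ and $q^N=q_j$, with $j$ so large that the conclusion of the proposition holds and
$$\sup|q^N|+[q^N]_\varpi\le2^{-N-1},\qquad\sup|\zeta_N^{(l)}|\cdot\sup|q^N|\le e^{-N-3}\quad\text{for }1\le l\le N.$$
Then $\Omega^{N+1}$ satisfies \eqref{induct} and agrees with $\Omega^N$ for $s\le N$.

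Let $\Omega$ be given by the locally finite sum
$$\bar g_s=\rg+\sum_{N\ge1}\zeta_N(s)\,q^N.$$
It satisfies $|\bar g_s-\rg|\le\frac12$, condition \eqref{H2} with the modulus $\varpi$, and part 1 of the theorem. Also $|s\partial_s\bar g_s|\le\frac14$, so $s^{-1}\chi_s=\bar g_s+\frac12s\partial_s\bar g_s$ lies between $\frac14\rg$ and $2\rg$. Thus $\Omega$ is convex and satisfies \eqref{H1}.

Finally, let $\gamma\in\cG_m$ and $\lambda\ge2m^2$. An isometric embedding of $\lambda^2\gamma$ in $\Omega$ would have bounded height. It would then lie in $\Omega\cap\{s\le N\}=\Omega^N\cap\{s\le N\}$ for some $N\ge m$, contrary to \eqref{induct}.
\end{proof}

\end{document}
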